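\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\begin{frontmatter}
\title{Sawtooth oscillations and chaos in delay differential equations with several linearly state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a singular limit theory for the delay differential equation (DDE)
$\epsilon\dot u(t)=-u(t)-\sum_i K_iu(t-a_i-cu(t))$ with any number of delays. The function $t-cu(t)$ solves a scalar ordinary differential equation (ODE) whose solution is uniformly close to the inverse of a running maximum. This reduces sawtooth oscillations to a piecewise affine recurrence. We prove that every regular orbit of the recurrence that is hyperbolic, or periodic and nondegenerate, persists for small $\epsilon>0$, however many teeth it has. For negative feedback the recurrence also controls the Floquet multipliers.

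With two delays, the periodic sawtooth solutions previously constructed in the singular limit and followed numerically are therefore true solutions, and arbitrarily many stable ones can coexist. We also prove that the two-delay equation is chaotic, although its only nonlinearity is the linear state dependence of the delays. Chaos occurs with two negative feedback terms, and also when an arbitrarily weak positive feedback with a long delay is added to the one-delay equation.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We study the delay differential equation (DDE) with $N$ linearly state-dependent delays
\begin{equation}\label{eq:dde}
\epsilon\dot u(t)=-u(t)-\sum_{i=1}^NK_i\,u\bigl(t-a_i-cu(t)\bigr),
\end{equation}
and prove existence and stability theorems for its large oscillations when $\epsilon>0$ is small. We apply them to the case $N=2$, where we obtain multistability and chaos. For $c=0$ the equation is linear, so all of this behaviour is produced by the state dependence.

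With $N=1$, $\epsilon=-1/\mu$ and $K_1=\sigma/\mu$, equation \eqref{eq:dde} is the model problem $\dot u=\mu u+\sigma u(t-a-cu)$ of Humphries and Magpantay \cite{HM,MH}. They treat the delayed term as a source in an auxiliary ordinary differential equation (ODE), and obtain stability by bounding the derivatives of the source. These bounds lose their force as $\epsilon\to0$, because solutions develop steep sawtooth fronts. It is suggested in \cite{HM} that progress requires classes of source terms adapted to the shape of the oscillations. We construct such classes, and use them to describe the dynamics outside the region $\sum|K_i|<1$ of delay-independent stability.

For one delay the singular limit is understood through the work of Mallet-Paret and Nussbaum. They showed that the limiting profiles of slowly oscillating periodic solutions obey max-plus equations \cite{MPN2,MPN3}. For \eqref{eq:dde} with $N=1$ they proved that these solutions are superstable, meaning that their nontrivial Floquet multipliers tend to zero with $\epsilon$ \cite{MPN4}. One delay with monotone feedback also leads to planar dynamics \cite{KA}.

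Much less has been proved for several delays; see \cite{HKWW} for the general theory. The existence theorem of \cite{MPNP} requires the delays to agree at the steady state. Numerical studies of \eqref{eq:dde} with $N=2$ show coexisting periodic orbits, tori and resonance \cite{HDMU,CHK}, and periodic solutions have recently been validated by computer at particular parameter values \cite{vdB}. Humphries, Bernucci, Calleja, Homayounfar and Snarski \cite{HBCHS} constructed sawtooth solutions with one and two maxima per period for $\epsilon=0$. They gave numerical evidence that these persist for $\epsilon>0$, but we know of no proof. Chaos has been proved for state-dependent DDEs whose delay is designed for the purpose \cite{LW,KMW}. To our knowledge it has not been proved for any equation of the form \eqref{eq:dde}.

In Section~\ref{sec:ode} we follow \cite{HM} in passing to an auxiliary ODE, but we write it for $S(t)=t-cu(t)$. The source is then a function of $S$ rather than of $t$. Lemma~\ref{lem:ode} solves this ODE up to an error $O(\sqrt\epsilon)$ that does not involve derivatives of the source. Theorem~\ref{thm:limit} gives the resulting limit equation, which is of the max-plus type found for one delay in \cite{MPN3}.

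In Section~\ref{sec:persist} we define regular singular solutions, which need not be periodic, and prove in Theorem~\ref{thm:persist} that they persist under a linear nondegeneracy condition. In Section~\ref{sec:stab} we show that, for negative feedback, the Floquet multipliers of the resulting periodic solutions can accumulate only at zero or at the multipliers of an explicit recurrence (Theorem~\ref{thm:floquet}). This extends the superstability phenomenon of \cite{MPN4} to any number of delays and teeth.

Sections~\ref{sec:periodic} and~\ref{sec:chaos} concern $N=2$. In the first we treat sawtooth solutions of the kind constructed in \cite{HBCHS}, and show that the number of stable periodic orbits can be arbitrarily large. In the second we prove Theorem~\ref{thm:chaos}, which gives infinitely many periodic orbits and positive topological entropy in two parameter regimes. Section~\ref{sec:concl} lists what remains open.

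\section{An auxiliary ODE for the singular limit}\label{sec:ode}

For $c\neq0$ we may replace $u$ by $cu$, so the following is assumed throughout.

\begin{assume}
In \eqref{eq:dde}, $c=1$, $0<\epsilon\leq1$, $0<a_1<\dots<a_N$, the real numbers $K_i$ are nonzero, and $K:=\sum_iK_i>1$.
\end{assume}

By an \emph{entire solution} we mean a bounded $C^1$ function that satisfies \eqref{eq:dde} on $\R$. For $S:\R\to\R$ put
\begin{equation}\label{eq:H}
H[S](s)=(1-K)s+\sum_{i=1}^NK_i\bigl(a_i+S(s-a_i)\bigr).
\end{equation}
If $S(t)=t-u(t)$ then $H[S](s)=s-\sum K_iu(s-a_i)$, and \eqref{eq:dde} is equivalent to
\begin{equation}\label{eq:aux}
\epsilon\dot S(t)=\epsilon+t-H(S(t))
\end{equation}
with $H=H[S]$. We first regard $H$ as given, and write $\bar H(s)=\sup_{s'\leq s}H(s')$ for its running maximum. The monotonicity of $S$ in the next lemma is familiar for solutions of \eqref{eq:dde}; see \cite{HDMU}.

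\begin{lem}\label{lem:ode}
Let $H$ be locally Lipschitz with $|H(s)-s|\leq B_1$, where $B_1\geq1$. Then \eqref{eq:aux} has exactly one solution on $\R$ for which $S(t)-t$ is bounded. It satisfies $0<\epsilon\dot S\leq1+2B_1$, and its inverse function $T$ satisfies
\begin{equation}\label{eq:runmax}
|T(s)-\bar H(s)|\leq\delta:=2\sqrt{B_1\epsilon}\qquad(s\in\R).
\end{equation}
The map $H\mapsto S$ is continuous for locally uniform convergence.
\end{lem}

\begin{proof}
The function $y=S-t$ satisfies $|\epsilon\dot y+y|\leq B_1$. So $[-B_1,B_1]$ is forward invariant for $y$, and letting the initial time tend to $-\infty$ produces a bounded $y$ on $\R$. Every bounded $y$ satisfies $|y|\leq B_1$.

Let $p=\epsilon\dot S=\epsilon+t-H(S)$, so that $p\leq1+2B_1$. Since $H$ is locally Lipschitz, $\dot p=1$ at every zero of $p$. If $p(t_0)\leq0$ it follows that $p<0$ on $(-\infty,t_0)$. This is impossible, because $S(t)\to-\infty$ as $t\to-\infty$. Hence $p>0$ and
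\begin{equation}\label{eq:T}
T'(s)=\frac{\epsilon}{\epsilon+T(s)-H(s)}.
\end{equation}
Two such functions satisfy $(T_1-T_2)'=-\epsilon(T_1-T_2)/(p_1p_2)$. A nonzero difference would grow exponentially as $s\to-\infty$, so the solution is unique. Continuity follows from uniqueness and the Arzel\`a--Ascoli theorem.

As $T$ is increasing and $T>H-\epsilon$, we have $T\geq\bar H-\epsilon\geq\bar H-\delta$. Now fix $s$ and let $h=\bar H(s)$. Then $T(s-2B_1)\leq s-B_1\leq h$. By \eqref{eq:T}, the derivative of $\max\{T-h,0\}^2$ is at most $2\epsilon$ on $[s-2B_1,s]$. Hence $T(s)\leq h+\delta$.
\end{proof}

\begin{thm}[Limit equation]\label{thm:limit}
Let all $K_i>0$, and let $u_k$ be uniformly bounded entire solutions for $\epsilon=\epsilon_k\to0$. Along a subsequence, $t-u_k(t)$ converges to a nondecreasing right-continuous function $S$ at its points of continuity. For all but countably many $s$,
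\begin{equation}\label{eq:limit}
\sup\{t:S(t)\leq s\}=\sup_{s'\leq s}H[S](s').
\end{equation}
\end{thm}

\begin{proof}
Lemma~\ref{lem:ode} applies to $S_k=t-u_k$ and $H_k=H[S_k]$ with a common $B_1$. Helly's theorem gives $S$. Off a countable set, the inverses $T_k$ converge to the left side of \eqref{eq:limit}, and $H_k\to H=H[S]$. Fix $s$ outside this set. Then $\liminf\bar H_k(s)\geq\bar H(s)$, since $H$ is right-continuous.

For the reverse inequality, note that $H_k(s')\leq H_k(s'')+(K-1)(s''-s')$ whenever $s'\leq s''$. Let $s''$ range over a fine finite net in $[s-2B_1,s]$ that contains $s$ and consists of points of convergence. This gives $\limsup\bar H_k(s)\leq\bar H(s)$, and \eqref{eq:runmax} completes the proof.
\end{proof}

\section{Persistence of singular solutions}\label{sec:persist}

We now look for step function solutions of \eqref{eq:limit}, and allow the $K_i$ to have either sign. Let $z=(t_n,s_n)_{n\in\Z}$ be a pair of increasing sequences, unbounded in both directions, and let $S^z(t)=s_n$ on $[t_n,t_{n+1})$. Then $t-S^z(t)$ is a sawtooth that rises with slope one and drops at the times $t_n$. The function $H^z=H[S^z]$ is right-continuous and has slope $1-K<0$. It jumps by $K_i(s_m-s_{m-1})$ at the points $t_m+a_i$, which we call \emph{knots}.

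\begin{defn}\label{def:reg}
The pair $z$ is a \emph{regular singular solution}, with constants $\rho>0$ and $B\geq a_1$, if the following hold for all $n$.
\begin{enumerate}
\item $-a_1\leq t-S^z(t)\leq B$ for all $t$, and knots belonging to different pairs $(m,i)$ are at least $2\rho$ apart.
\item $s_n$ is a knot and $H^z(s_n)=t_{n+1}$.
\item $H^z(\xi-)\leq t_{n+1}-2\rho$ for every knot $\xi\in(s_n,s_{n+1}]$, and $H^z(\xi)\leq t_{n+1}-2\rho$ for every knot $\xi\in(s_n,s_{n+1})$.
\end{enumerate}
\end{defn}

Thus the $s_n$ are the points at which $H^z$ sets a new record, and $S^z$ solves \eqref{eq:limit}. Regularity excludes only ties and near ties. The increments of both sequences lie in $[2\rho,2B]$.

Define $m_i(n)$ by $t_{m_i(n)}\leq s_n-a_i<t_{m_i(n)+1}$. Then $n-m_i(n)$ is nonnegative and bounded. Equality holds on the left for exactly one index $i=i(n)$, and $K_{i(n)}>0$ because $H^z$ jumps upwards at $s_n$. With $m(n)=m_{i(n)}(n)$, item 2 becomes
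\begin{equation}\label{eq:rec}
s_n=t_{m(n)}+a_{i(n)},\qquad t_{n+1}=(1-K)s_n+\sum_iK_i\bigl(a_i+s_{m_i(n)}\bigr).
\end{equation}
The linear part of this recurrence is
\begin{equation}\label{eq:L}
(\cL\theta)_n=\theta_{n+1}+(K-1)\theta_{m(n)}-\sum_iK_i\theta_{m(m_i(n))}.
\end{equation}
Since $\cL$ annihilates constants, we can write $\cL\theta=\Lambda x$ with $x_n=\theta_{n+1}-\theta_n$. Here $(\Lambda x)_n$ is $x_n$ plus a linear combination of boundedly many preceding terms.

\begin{defn}
A regular singular solution is \emph{hyperbolic} if $\Lambda$ is invertible on $\ell^\infty(\Z)$. It is \emph{periodic} if $t_{n+q}=t_n+P$ and $s_{n+q}=s_n+P$ for some $q$ and $P$. In that case its \emph{multipliers} are the finitely many $\lambda\neq0$ for which $\Lambda x=0$ has a nonzero solution with $x_{n+q}=\lambda x_n$. It is \emph{nondegenerate} if $1$ is not a multiplier, that is, if $\Lambda$ is invertible on $q$-periodic sequences.
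\end{defn}

Fix a regular singular solution $z^*$, and keep its indices $i(n)$ and $m_i(n)$. For $x\in\ell^\infty$ define $z=z(x)$ by
\[
t_0=t_0^*,\qquad t_{n+1}-t_n=t^*_{n+1}-t^*_n+x_n,\qquad s_n=t_{m(n)}+a_{i(n)}.
\]
There is $\eta_0>0$ such that, for $\|x\|\leq\eta_0$, the knots keep their order and are at least $\rho$ apart. Then
\begin{equation}\label{eq:hat}
\hat t_{n+1}:=H^z(s_n)=t_{n+1}-(\Lambda x)_n .
\end{equation}
After decreasing $\eta_0$, we also have $\hat t_{n+1}-\hat t_n\geq\rho$, and item 3 of Definition~\ref{def:reg} holds with $\hat t_{n+1}-\rho$ on the right.

We now define our class of source terms. Put
\[
\kappa=K-1+\sum_i|K_i|,\qquad r=\frac{\rho}{4\kappa},\qquad B_1=1+(3B+1)\sum_i|K_i|,
\]
and let $\delta$ be as in \eqref{eq:runmax}. Let $\cS(z)$ be the convex set of nondecreasing Lipschitz functions $S$ such that, for all $n$,
\begin{equation}\label{eq:class}
S(t_n-\delta)\leq s_{n-1}+r,\qquad S(t_n+\delta)\geq s_n-\delta,\qquad S(t_{n+1}-r)\leq s_n+\delta .
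\end{equation}
For small $\eta_0$ and $\epsilon$ these functions satisfy $|S(t)-t|\leq3B+1$, so Lemma~\ref{lem:ode} applies to $H[S]$. The inequalities allow a corner of fixed size $r$ at the start of each jump, but require the corner at its end to be sharp. This asymmetry makes the class reproduce itself.

\begin{lem}\label{lem:step}
There is $c_0>0$ such that the following holds for all small $\epsilon$. Let $\|x\|\leq\eta_0$, $z=z(x)$, $S\in\cS(z)$ and $H=H[S]$. Let $\tilde S$ and $\tilde T$ be given by Lemma~\ref{lem:ode}, and set
\[
\tilde t_{n+1}=\max\{H(s):s_n-\delta\leq s\leq s_n+r/2\},\qquad \tilde z=(\tilde t_n,s_n)_{n\in\Z}.
\]
Then
\begin{enumerate}
\item $|\tilde t_{n+1}-\hat t_{n+1}|\leq\kappa\delta$;
\item on $[s_n+r/2,s_{n+1}-\delta]$ we have $H\leq\tilde t_{n+1}-c_0$, $\bar H=\tilde t_{n+1}$ and $|\tilde T-\tilde t_{n+1}|\leq\delta$;
\item $\tilde T(s_n+\delta)\geq\tilde t_{n+1}-(2\kappa+1)\delta$;
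\item $\tilde S\in\cS(\tilde z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:class}, $|S-s_m|\leq\delta$ on $[t_m+\delta,t_{m+1}-r]$. Hence $|H-H^z|\leq\kappa\delta$ outside the disjoint windows $[\xi-r,\xi+\delta]$ around the knots. In the window of $\xi=t_m+a_i$ only the $i$-th term of \eqref{eq:H} is in transition, and $S(s-a_i)\in[s_{m-1}-\delta,s_m+\delta]$. So in that window
\begin{equation}\label{eq:window}
H\leq\max\{H^z(\xi-),H^z(\xi)\}+\rho/4 .
\end{equation}

Consider the knot $s_n=t_m+a_i$, for which $K_i>0$. For $s\in[s_n-r,s_n+r]$,
\begin{equation}\label{eq:before}
S(s-a_i)\leq s_{m-1}+r\quad\Longrightarrow\quad H(s)\leq H^z(s_n-)+\kappa r\leq\hat t_n-3\rho/4 .
\end{equation}
By \eqref{eq:class} this applies on $[s_n-r,s_n-\delta]$. On $[s_n-\delta,s_n+r/2]$ we have $S(s-a_i)\leq s_m+\delta$, and so $H\leq\hat t_{n+1}+\kappa\delta$. Also $H(s_n+\delta)\geq\hat t_{n+1}-\kappa\delta$. This proves item 1.

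From $s_n+r/2$ up to the next window, $H\leq\hat t_{n+1}-(K-1)r/2+\kappa\delta$. From there up to $s_{n+1}-\delta$, the function $H$ is at most $\hat t_{n+1}-\rho/2$, by \eqref{eq:window}, \eqref{eq:before} and item 3 of Definition~\ref{def:reg}. This gives the first claim of item 2. The $\tilde t_n$ are increasing, so $\bar H=\tilde t_{n+1}$ on the stated interval. The rest of item 2, and item 3, follow from \eqref{eq:runmax}.

Evaluating item 2 at its two end points gives $\tilde S(\tilde t_{n+1}-\delta)\leq s_n+r/2$ and $\tilde S(\tilde t_{n+1}+\delta)\geq s_{n+1}-\delta$. Item 3 gives $\tilde S(\tilde t_{n+1}-r)\leq s_n+\delta$ once $(2\kappa+1)\delta\leq r$. These are the inequalities \eqref{eq:class} for $\tilde z$.
\end{proof}

\begin{thm}[Persistence]\label{thm:persist}
Let $z^*$ be a regular singular solution that is hyperbolic, or periodic and nondegenerate. There are $\epsilon_0,C>0$ such that for $\epsilon\leq\epsilon_0$ equation \eqref{eq:dde} has an entire solution $u$ with the following properties.
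\begin{enumerate}
\item $t-u(t)$ belongs to $\cS(z)$, where $z=z(x)$ and $\|x\|\leq C\sqrt\epsilon$.
\item $|u(t)-(t-s_n)|\leq C\sqrt\epsilon$ for $t_n+C\sqrt\epsilon\leq t\leq t_{n+1}-C\sqrt\epsilon$ and all $n$.
\item All the delays $a_i+u(t)$ are positive.
\item If $z^*$ is periodic, with $q$ teeth per period, then so is $z$, and $u$ has period $t_q-t_0$.
\end{enumerate}
The constants depend only on the $a_i$, the $K_i$, $\rho$, $B$ and a bound for $\|\Lambda^{-1}\|$.
\end{thm}

We call the $t_n$ the \emph{drop times} of $u$.

\begin{proof}
We separate the positions of the jumps from their shape. For a sequence $\mathbf t=(t_n)$ whose increments are close to those of $(t_n^*)$, let $\Phi_{\mathbf t}$ be the homeomorphism of $\R$ that sends $t_n^*+y$ to $t_n+y$ for $|y|\leq\rho/2$ and is affine in between. Define $\Psi_{\mathbf s}$ in the same way from $(s_n^*)$ and $\mathbf s=(s_n)$. All slopes lie in $[1/2,2]$. Since $r<\rho/2$,
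\begin{equation}\label{eq:conj}
\Sigma\in\cS(z^*)\quad\Longleftrightarrow\quad\Psi_{\mathbf s}\circ\Sigma\circ\Phi_{\mathbf t}^{-1}\in\cS(\mathbf t,\mathbf s).
\end{equation}

Let $X$ be the set of pairs $(x,\Sigma)$ such that $\|x\|\leq\kappa\delta\|\Lambda^{-1}\|$, $\Sigma\in\cS(z^*)$, and $\Sigma$ has Lipschitz constant at most $4(1+2B_1)/\epsilon$. For small $\epsilon$ this set is nonempty, since we may join the steps of $S^{z^*}$ linearly over the intervals $[t_n^*-\delta,t_n^*+\delta]$. It is convex, and it is compact for pointwise convergence of $x$ and locally uniform convergence of $\Sigma$.

Given $(x,\Sigma)\in X$, let $(\mathbf t,\mathbf s)=z(x)$ and $S=\Psi_{\mathbf s}\circ\Sigma\circ\Phi_{\mathbf t}^{-1}$. Apply Lemma~\ref{lem:step}, put $\eta_n=\tilde t_{n+1}-\hat t_{n+1}$, and define
\[
x'=\Lambda^{-1}\eta,\qquad \Sigma'=\Psi_{\mathbf s}^{-1}\circ\tilde S\circ\Phi_{\tilde{\mathbf t}} .
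\]
Then $(x',\Sigma')\in X$ by Lemmas~\ref{lem:ode} and~\ref{lem:step} and \eqref{eq:conj}. The operator $\Lambda$ is injective and continuous for pointwise convergence on each closed ball, and such balls are compact. Hence $\Lambda^{-1}$ is continuous in the same sense on bounded sets, and $(x,\Sigma)\mapsto(x',\Sigma')$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point.

At a fixed point $\Lambda x=\eta$, so $\tilde{\mathbf t}=\mathbf t$ by \eqref{eq:hat}. Then $\Sigma'=\Sigma$ gives $\tilde S=S$, and $u=t-S$ solves \eqref{eq:dde}. Item 1 is immediate, and item 2 follows from \eqref{eq:class} and Lemma~\ref{lem:step}(3).

In the periodic case we restrict $X$ to $q$-periodic $x$ and to $\Sigma$ with $\Sigma(t+P)=\Sigma(t)+P$, and invert $\Lambda$ on $q$-periodic sequences. The uniqueness in Lemma~\ref{lem:ode} shows that the map preserves this subset, which gives item 4.

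For item 3, suppose that $u(t)=-a_1$, that is, $S(t)=t+a_1$. Choose $n$ with $t\in[t_n-\delta,t_{n+1}-\delta]$, so that $S(t)\leq s_n+r$. Both $s_n$ and $t_n+a_1$ are knots, so either $s_n=t_n+a_1$ or $s_n\leq t_n+a_1-\rho$. The second case is impossible, since $r+\delta<\rho$. In the first case $|t-t_n|\leq r$, $|S(t)-s_n|\leq r$ and $S(S(t)-a_1)=S(t)$. Hence $|H(S(t))-\hat t_{n+1}|\leq\kappa r=\rho/4$. Now \eqref{eq:aux} gives $\dot S(t)<0$, contrary to Lemma~\ref{lem:ode}. So $u$ never equals $-a_1$, and by item 2 it exceeds $-a_1$ somewhere.
\end{proof}

\section{Asymptotic stability of periodic sawtooth solutions}\label{sec:stab}

In this section all $K_i>0$, the function $u=t-S$ is given by Theorem~\ref{thm:persist}, $H=H[S]$ and $T=S^{-1}$. Constants $C$ and $c_1$ are positive and independent of $\epsilon$. The variational equation of \eqref{eq:dde} along $u$ is
\begin{equation}\label{eq:var}
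\epsilon\dot v=-H'(S)v-h(S),\qquad h(s)=\sum_iK_iv(s-a_i),\qquad H'(s)=1-K+\sum_iK_i\dot S(s-a_i).
\end{equation}
Put $w(s)=-v(T(s))T'(s)$ and $\omega=(T')^2/\epsilon$. Using $\epsilon\ddot S=1-H'(S)\dot S$ we find
\begin{equation}\label{eq:w}
w'=\omega\,(h-w),\qquad (T')'=\omega\,(H'-T').
\end{equation}
Since $\omega>0$, these equations give a comparison principle. Let $A_0,A_1\geq0$ be constants, and suppose that $y'=\omega(g-y)$ and $|g|\leq A_0+A_1H'$ on an interval. If $|y|\leq A_0+A_1T'$ at its left end point, then this inequality holds throughout the interval.

We call $[s_{n-1}+r,s_n+r]$ the $n$-th tooth, and define
\[
\theta_n=w(s_{n-1}+r),\qquad W_n=\max_{n\text{-th tooth}}\frac{|w|}{1+T'} .
\]
Note that $|w|/(1+T')$ at $s$ equals $|v|/(1+\dot S)$ at $T(s)$.

\begin{lem}\label{lem:lin}
There are $C$ and $L$ such that, for small $\epsilon$, every complex solution $v$ of \eqref{eq:var} on $\R$ satisfies
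\[
|(\cL\theta)_n|\leq C\epsilon M,\qquad W_n\leq C\max_{n-L\leq k\leq n}|\theta_k|+C\epsilon M,\qquad\text{where }M=\max_{n-L\leq k\leq n}W_k .
\]
\end{lem}

\begin{proof}
Write $m=m(n)$ and $i=i(n)$, and set $\xi_n^-=a_i+T(s_{m-1}+r)$ and $\xi_n^+=a_i+T(s_m-r)$. By Lemma~\ref{lem:step}(2) both points are within $\delta$ of $s_n$. They cut the tooth into three zones:
\[
\mathrm I=[s_{n-1}+r,\xi_n^-],\qquad \mathrm{II}=[\xi_n^-,\xi_n^+],\qquad \mathrm{III}=[\xi_n^+,s_n+r].
\]

We first estimate $\dot S$. On zone I, Lemma~\ref{lem:step}(2) and \eqref{eq:before} give $H\leq t_n-c_1$ and $|T-t_n|\leq\delta$. So by \eqref{eq:T},
\begin{equation}\label{eq:zoneI}
T'\leq C\epsilon\quad\text{and}\quad\omega\leq C\epsilon\qquad\text{on zone I.}
\end{equation}
For $s$ in zone II, the point $S(s-a_i)$ lies in zone I of the $m$-th tooth, so $H'\geq c_1/\epsilon$. While $S(t)$ is in zone II, the function $p=\epsilon\dot S$ therefore satisfies $\dot p\leq1-c_1p/\epsilon^2$. Moreover $T(\xi_n^+)\geq H(\xi_n^+)-\epsilon\geq t_{n+1}-\rho/2$. Hence
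\begin{equation}\label{eq:tread}
\dot S(t)\leq C\epsilon\qquad\text{for }t_n+r\leq t\leq T(\xi_n^+).
\end{equation}
For $s$ in zones II and III and $k\neq i$, the time $s-a_k$ is in the range \eqref{eq:tread} for the tooth $m_k(n)$. Thus
\begin{equation}\label{eq:Hprime}
\dot S(s-a_k)=O(\epsilon)\quad(k\neq i),\qquad K_i\dot S(s-a_i)=H'(s)+K-1+O(\epsilon).
\end{equation}

We now estimate $w$ zone by zone. Each step refers only to boundedly many teeth with index at most $n$, and this fixes $L$.

\emph{Zone I.} Here $|w|\leq CM$. Also $\int|h|\,ds\leq CM$, because $|v|\leq M(1+\dot S)$ and $S$ has bounded increments. By \eqref{eq:w} and \eqref{eq:zoneI}, $w=\theta_n+O(\epsilon M)$.

\emph{Zone II.} The result for zone I of the $m$-th tooth gives $v(s-a_i)=-\dot S(s-a_i)(\theta_m+O(\epsilon M))$. The other terms of $h$ are $O(M)$. Since $H'\geq c_1/\epsilon$, we obtain $h+\theta_mH'-\theta_n=O(\epsilon M)H'$. Apply the comparison principle to $y=w+\theta_mT'-\theta_n$, which is $O(\epsilon M)$ at $\xi_n^-$. This gives $y=O(\epsilon M)(1+T')$, or equivalently
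\begin{equation}\label{eq:rigid}
v=\theta_{m(n)}-\theta_n\dot S+O(\epsilon M)(1+\dot S).
\end{equation}
By \eqref{eq:zoneI}, the same formula holds on zone I.

\emph{Zone III.} For every $k$, the point $S(s-a_k)$ lies in zone I or II of the tooth $m_k(n)$. Put $\hat\theta=\sum_kK_k\theta_{m(m_k(n))}-(K-1)\theta_m$. Then \eqref{eq:rigid} and \eqref{eq:Hprime} give
\[
h=\hat\theta-\theta_mH'+O(\epsilon M)(K+H').
\]
Let $y=w+\theta_mT'-\hat\theta$. At $\xi_n^+$ we have $T'\geq c_1/\epsilon$ by \eqref{eq:tread}, so $y=O(\epsilon M)T'$ there by \eqref{eq:rigid}. The comparison principle gives $y=O(\epsilon M)(K+T')$ on zone III. At $s_n+r$ we have $T'=O(\epsilon)$, and so $\theta_{n+1}=\hat\theta+O(\epsilon M)$. This is the first inequality of the lemma. The three formulas for $w$ give the second.
\end{proof}

Suppose that $u$ has period $P_\epsilon$. A number $\lambda\neq0$ is a \emph{nontrivial Floquet multiplier} if it is an eigenvalue of the monodromy operator modulo $\dot u$. Equivalently, \eqref{eq:var} has a solution $v$ on $\R$ that is not a multiple of $\dot u$ and satisfies
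\begin{equation}\label{eq:floq}
v(t+P_\epsilon)=\lambda v(t)+\gamma\dot u(t)
\end{equation}
for some constant $\gamma$. If all nontrivial multipliers lie in the open unit disc, then $u$ is orbitally asymptotically stable \cite{MPN5}.

\begin{thm}[Floquet multipliers]\label{thm:floquet}
Let all $K_i>0$, and let $z^*$ be regular, periodic and nondegenerate. As $\epsilon\to0$, the nontrivial Floquet multipliers of the periodic solutions in Theorem~\ref{thm:persist} remain bounded, and can accumulate only at $0$ or at multipliers of $z^*$. In particular, if all multipliers of $z^*$ lie in the open unit disc, these solutions are orbitally asymptotically stable for small $\epsilon$.
\end{thm}

\begin{proof}
Take a sequence $\epsilon\to0$ and multipliers with $1/\lambda\to\zeta\in\mathbb C$. We must show that $\zeta\neq0$ and that $1/\zeta$ is a multiplier of $z^*$.

For the solution $v=\dot u$ we have $w=1-T'$, so $W_n\leq1$ and $\theta_n=1+O(\epsilon)$. By subtracting a multiple of $\dot u$ from $v$ in \eqref{eq:floq}, and then scaling, we may assume that $\theta_0=0$ and $\max_{-q\leq n<0}W_n=1$. Since $|\theta_{-q}|\leq2$, equation \eqref{eq:floq} shows that $\gamma/\lambda$ is bounded. Iterating \eqref{eq:floq} backwards, each $W_n$ with $n<0$ is bounded uniformly in $\epsilon$.

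Along a subsequence, $\gamma/\lambda\to\bar\gamma$ and $\theta_n\to\bar\theta_n$ for all $n\leq0$, with $\bar\theta_{n-q}=\zeta\bar\theta_n-\bar\gamma$. By Lemma~\ref{lem:lin}, $(\cL\bar\theta)_n=0$ for $n<0$, and $\bar\theta$ is not identically zero. Since $\bar\theta_0=0$, the increments $x_n=\bar\theta_{n+1}-\bar\theta_n$ are not all zero. They satisfy $(\Lambda x)_n=0$ and $x_{n-q}=\zeta x_n$ for $n<0$.

If $\zeta=0$ then $x_n=0$ for $n<-q$, and the triangular form of $\Lambda$ forces $x=0$. So $\zeta\neq0$. Extending $x$ by $x_{n+q}=x_n/\zeta$ shows that $1/\zeta$ is a multiplier of $z^*$.
\end{proof}

For $N=1$ the slowly oscillating sawtooth has $m(n)=n$, so $\Lambda$ is the identity and there are no multipliers. All nontrivial Floquet multipliers then tend to zero, in agreement with \cite{MPN4}.

\section{Periodic solutions of the two-delay model equation}\label{sec:periodic}

From now on $N=2$, and we write
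\[
d=a_2-a_1,\qquad P_0=(1+K)a_1 .
\]
For a periodic singular solution with prescribed indices, \eqref{eq:rec} is a finite linear system. Nondegeneracy says exactly that this system determines the profile uniquely up to translation. So a profile that is determined in this way, and satisfies Definition~\ref{def:reg}, persists. We illustrate this for profiles with one and two maxima per period. Singular solutions of both kinds were first constructed in \cite{HBCHS}.

\begin{example}\label{ex:uni}
Let $K_1,K_2>0$, and let $\ell\geq0$ and $j\geq1$ be integers. Take $t_n=nP$ and $s_n=t_{n-\ell}+a_1$, with $m_1(n)=n-\ell$ and $m_2(n)=n-\ell-j$. Then \eqref{eq:rec} gives
\[
P=\frac{P_0+K_2d}{1+\ell(1+K)+jK_2}.
\]
Between $s_n$ and $s_{n+1}$ there is one further knot, at distance $D=d-(j-1)P$ from $s_n$. The value of $H^z$ there is $t_{n+1}-(K-1)D+K_2P$. Hence the solution is regular if
\begin{equation}\label{eq:uni}
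\frac{K_2}{K-1}<\frac dP-(j-1)<1 .
\end{equation}
It is nondegenerate, because $\Lambda$ multiplies constant sequences by $1+\ell(1+K)+jK_2$. So it persists throughout the range \eqref{eq:uni}.
\end{example}

\begin{example}
Let $0<K_2<1$, let $j\geq1$ with $1+j(1-K_1)\neq0$, and suppose that $D=(d-jP_0)/(1+j(1-K_1))$ is positive and small. Take $q=2$ and
\[
P=P_0+(1-K_1)D,\qquad t_0=0,\qquad t_1=P_0+K_2(2D-P),\qquad s_0=a_1,\qquad s_1=a_1+D .
\]
Here $s_1=t_{-2j}+a_2$, and \eqref{eq:rec} holds with $m_1(0)=m_1(1)=0$, $m_2(0)=-2j-1$ and $m_2(1)=-2j$. The other two knots in each period are $t_1+a_1$ and $t_1+a_1+D$. Near them $H^z=t_2-(K-1)t_1+O(D)$. Also $H^z(s_1-)=t_1-(K-1)D$ and $H^z(s_2-)=t_2-(K-1)P_0+O(D)$. So the solution is regular.

The equation $\cL\theta=0$ expresses the odd terms through the even ones, and gives $\theta_{2k+2}=K_1\theta_{2k}+(1-K_1)\theta_{2k-2j}$. The multipliers are therefore the nonzero roots of $\lambda^j+(1-K_1)(\lambda^{j-1}+\dots+1)$, and $1$ is not among them. This profile with two maxima per period persists.
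\end{example}

\begin{thm}[Multistability]
Let $0<K_2<1<K_1$. For all small $\epsilon$, equation \eqref{eq:dde} has at least
\[
\frac{(K_1-1)(P_0+K_2d)}{(K-1)P_0}-1
\]
distinct orbitally asymptotically stable periodic orbits. This number tends to infinity with $a_2$.
\end{thm}

\begin{proof}
For $\ell=0$, condition \eqref{eq:uni} is equivalent to
\[
0<j-\frac d{P_0}<\frac{(K_1-1)(P_0+K_2d)}{(K-1)P_0},
\]
and different $j$ give different periods. The multipliers are roots $\lambda\neq1$ of $\lambda^{j+1}=(1-K_2)\lambda^j+K_2$. By the triangle inequality they lie in the open unit disc. Now apply Theorems~\ref{thm:persist} and~\ref{thm:floquet}.
\end{proof}

\section{Chaos}\label{sec:chaos}

The constants in Theorem~\ref{thm:persist} are uniform, so it can be applied to infinitely many singular solutions at once. We construct such a family by inserting widely spaced defects into a periodic sawtooth, as in the shadowing construction of horseshoes \cite{Palmer}.

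\begin{thm}[Chaos]\label{thm:chaos}
Let $N=2$, fix $a_1>0$, and suppose that one of the following holds.
\begin{enumerate}
\item[(A)] $K_2=-b$ with $0<b\leq1/2$, $K_1>1+b$, and $a_2$ is sufficiently large.
\item[(B)] $K_2/K=\vartheta\in(0,1)$ is fixed, $K$ is sufficiently large, and $a_2$ is smaller than and sufficiently close to $(4+3K)a_1/(2+K)$.
\end{enumerate}
Then there are positive integers $j,R$ and numbers $\eta,\epsilon_0>0$ with the following property. For every $\epsilon\leq\epsilon_0$ and every set $A\subset R\Z$, equation \eqref{eq:dde} has an entire sawtooth solution $u_A$, with positive delays, whose drop times satisfy
\begin{equation}\label{eq:code}
t_n-t_{n-j}<d-\eta\quad(n\in A),\qquad t_n-t_{n-j}>d+\eta\quad(n\notin A).
\end{equation}
If $A$ is periodic then so is $u_A$. The closure of the set of all translates of the $u_A$, for locally uniform convergence, is a compact set of entire solutions. It contains infinitely many periodic orbits, and the translation flow on it has positive topological entropy.
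\end{thm}

In case (A) the coefficient of the second delay may be arbitrarily small. The delays also remain positive for a large class of initial functions. Indeed, for $U>K_1a_1/(1-b)$, the sign of $\dot u$ at the end points shows that the interval $[-a_1,U]$ is forward invariant. In case (B) both feedback terms are negative, as in \cite{HDMU,HBCHS,CHK}, but $K_2$ is larger than in those papers.

We first prove the corresponding statement for singular solutions. We will use the following fact repeatedly. If $\Gamma\in\ell^1(\Z)$ and $f$ is supported on $A\subset R\Z$, then $(\Gamma*f)_n$ differs from the contribution of a point of $A$ nearest to $n$ by at most
\begin{equation}\label{eq:tail}
\|f\|_\infty\sum_{|k|\geq R/2}|\Gamma_k|,
\end{equation}
which tends to zero as $R\to\infty$. Sequences act by convolution, and we identify them with Laurent series in the backward shift $Z$.

\begin{lem}\label{lem:horseshoe}
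In cases (A) and (B) there are $j$, $R$ and $\eta$ such that every $A\subset R\Z$ has a regular hyperbolic singular solution satisfying \eqref{eq:code} with $2\eta$ in place of $\eta$. The constants $\rho$ and $B$ and the bound for $\|\Lambda^{-1}\|$ do not depend on $A$. The solution is periodic if $A$ is.
\end{lem}

\begin{proof}[Proof in case (A)]
We take $s_n=t_n+a_1$ and $m_1(n)=n$. We take $m_2(n)=n-j$ for $n\notin A$, and $m_2(n)=n-j-1$ for $n\in A$. With $g_n=t_{n+1}-t_n$ and $\psi_n=t_n-t_{n-j}-d$, the recurrence \eqref{eq:rec} becomes
\begin{equation}\label{eq:A}
g_n=P_0+b\psi_n+f_n,\qquad f_n=b\,g_{n-j-1}\ \ (n\in A),\qquad f_n=0\ \ (n\notin A).
\end{equation}
At the knots $t_m+a_2$ the function $H^z$ jumps downwards, so it decreases between $s_n$ and $s_{n+1}$. Hence we obtain a regular singular solution if the $g_n$ are bounded and positive and, with a uniform margin,
\begin{equation}\label{eq:admA}
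0<\psi_n<g_{n-j}\quad(n\notin A),\qquad -g_{n-j-1}<\psi_n<0\quad(n\in A).
\end{equation}

For $A=\emptyset$ and $bj>1$, equation \eqref{eq:A} is solved by $g_n=P=(bd-P_0)/(bj-1)$ and $\psi_n=\phi=(P-P_0)/b$. The polynomial $1-b(Z+\dots+Z^j)$ has no zero on $|Z|=1$. Indeed it is nonzero at $Z=1$, and its product with $1-Z$ is $1-(1+b)Z+bZ^{j+1}$, which vanishes on the circle only at $Z=1$. So it has an inverse $1+b\Gamma$ with $\Gamma\in\ell^1$, and the first equation in \eqref{eq:A} is equivalent to
\begin{equation}\label{eq:AG}
g=P+f+b\,\Gamma*f,\qquad \psi=\phi+\Gamma*f .
\end{equation}

To estimate $\Gamma$, let $\alpha=1/(1+b)$ and $\beta=b/(1+b)$. Consider the random walk on $\Z$ with steps $+1$ and $-j$, taken with probabilities $\alpha$ and $\beta$. It drifts to $-\infty$. Let $V(n)$ be the expected number of visits to $0$ from $n$, and let $\pi(n)$ be the probability of at least one visit, so that $V=V(0)\pi$. The function $V(n)-\alpha V(n+1)-\beta V(n-j)$ equals $1$ at $n=0$ and vanishes elsewhere. By uniqueness of bounded solutions of \eqref{eq:A} for given $f$,
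\[
\Gamma_n=\alpha\bigl(V(n-j)-V(n)\bigr).
\]
For $n\geq0$ we have $\pi(-n)=\zeta^n$, where $\zeta\in(\alpha,1)$ solves $\zeta=\alpha+\beta\zeta^{j+1}$. As $j\to\infty$, we have $\zeta\to\alpha$ and $\pi(1)\leq j\zeta^{j-1}+\alpha^j\to0$. Hence $V(0)=1/(1-\alpha\pi(1)-\beta\zeta^j)\to1$.

A walk starting at $n\geq1$ visits $\{1,\dots,j\}$ before it becomes nonpositive. From there it reaches a negative site without visiting $0$ with probability at least $\alpha\beta^2$; from $j$, use the steps $+1,-j,-j$. From a negative site it avoids $0$ forever with probability at least $1-\zeta$, which exceeds $\beta/2$ for large $j$. So $\pi(n)\leq1-2\chi$ for all $n\neq0$, where $\chi=\alpha\beta^3/4$. Therefore, as $j\to\infty$ and uniformly in $n\neq0$,
\begin{equation}\label{eq:GammaA}
b\Gamma_0\to-\beta,\qquad \Gamma_{-j-1}\to0,\qquad -\beta(1-2\chi)-o(1)\leq b\Gamma_n\leq\beta+o(1).
\end{equation}

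Put $P_*=P_0/(1-b\beta(1-\chi))$, and let $j$ be the integer nearest to $d/P_*$. As $d\to\infty$ we have $P\to P_*$ and $\phi/P\to\beta(1-\chi)$. Choose $R=R(d)$ so large that $R>2(j+1)$ and the sum in \eqref{eq:tail} is $o(1)$. By \eqref{eq:AG}, the remaining equations in \eqref{eq:A} are
\begin{equation}\label{eq:fA}
f_n=bP+b^2(\Gamma*f)_{n-j-1}\qquad(n\in A).
\end{equation}
The right side is a contraction on $\ell^\infty(A)$ with constant $o(1)$. So there is a unique bounded solution, and $f_n=bP+o(1)$ on $A$. From \eqref{eq:AG} and \eqref{eq:GammaA},
\[
\psi_n/P=-\beta\chi+o(1)\quad(n\in A),\qquad \beta\chi-o(1)\leq\psi_n/P\leq2\beta\quad(n\notin A).
\]
Then \eqref{eq:A} gives $g_n\geq P_0$ for all $n$. Since $b\leq1/2$, we have $2\beta\leq2/3$ and $P_0/P\geq5/6-o(1)$. This proves \eqref{eq:admA} and \eqref{eq:code} for large $d$.

Finally, $\Lambda x=y$ is the linear part of \eqref{eq:A} with $y$ added to the right side. It is equivalent to $x=(1+b\Gamma)*(f+y)$ together with $f_n=bx_{n-j-1}$ on $A$. The same contraction solves this uniquely, with a bound independent of $A$. Uniqueness also gives periodicity when $A$ is periodic.
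\end{proof}

\begin{proof}[Proof in case (B)]
We take $m_1(n)=n-1$ and $m_2(n)=n-3$. We let $s_n$ be the later of the two knots $t_{n-1}+a_1$ and $t_{n-3}+a_2$, and we want this to be the second one exactly when $n\in A$. This gives \eqref{eq:code} with $j=2$ after shifting the index by one.

Put $J_n=s_n-s_{n-1}$ and $e_n=s_n-t_{n-1}-a_1$. The second equation of \eqref{eq:rec} becomes
\begin{equation}\label{eq:B}
Q(Z)J=P_0+K_2d+e,\qquad Q(Z)=1+Z+KZ^2+K_2Z^3+K_2Z^4 .
\end{equation}
With $\psi_n=J_n+J_{n-1}-d$, the two knots are $s_n-e_n$ and $s_n-\psi_n-e_{n-2}$. So for $R>2$ the first equation of \eqref{eq:rec} becomes
\begin{equation}\label{eq:compl}
e_n=0\quad(n\notin A),\qquad\psi_n=0\quad(n\in A).
\end{equation}
Conversely, $J$ and $e$ determine $(t_n,s_n)$ up to translation. For $e=0$, equation \eqref{eq:B} is solved by $J_n=P=(P_0+K_2d)/Q(1)$, and then $\psi_n$ equals
\[
\nu=2P-d=\frac{2P_0-(K+2)d}{Q(1)} .
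\]
The hypothesis on $a_2$ says that $\nu$ is positive and small.

As $K\to\infty$, $Q/K\to Z^2(1+\vartheta Z+\vartheta Z^2)$. The last factor has no zero in the closed unit disc, because its product with $1-Z$ is $1-(1-\vartheta)Z-\vartheta Z^3$. So for large $K$ the polynomial $Q$ is invertible in $\ell^1$, and $\psi=\nu+\Gamma*e$ with $\Gamma=(1+Z)/Q$. Moreover $K\Gamma$ converges in $\ell^1$ to the sequence $U_{n+2}-U_n$, where
\[
U_n=0\ \ (n<0),\qquad U_0=1,\qquad U_n=(1-\vartheta)U_{n-1}+\vartheta U_{n-3}\ \ (n\geq1).
\]
We have $U_1=1-\vartheta$, $U_2=(1-\vartheta)^2$ and $U_3=(1-\vartheta)^3+\vartheta<1$. Later terms are averages of earlier ones, so $U_2\leq U_n\leq\max\{U_1,U_3\}<1$ for $n\geq1$. Hence $U_{n+2}-U_n$ has a negative minimum at $n=0$, and all other terms exceed it by a fixed amount. We fix $K$ so large that $K_1,K_2>1$ and
\[
\Gamma_0<0,\qquad \inf_{n\neq0}\Gamma_n>\Gamma_0 .
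\]

For large $R$, \eqref{eq:tail} shows that convolution with $\Gamma$, restricted to $A$, is a small perturbation of multiplication by $\Gamma_0$. So \eqref{eq:compl} has a unique bounded solution, and $e_n/\nu$ is as close as we wish to $1/|\Gamma_0|$ on $A$. Consequently there is $\chi>0$, independent of $A$ and $\nu$, such that
\[
e_n\geq\chi\nu\quad(n\in A),\qquad\psi_n\geq\chi\nu\quad(n\notin A).
\]
Thus $s_n$ is the prescribed knot, and the other knot of the pair precedes it by at least $\chi\nu$ and at most $O(\nu)$. All increments of $(t_n)$ and $(s_n)$ are $P+O(\nu)$, and $t_n-s_n=P-a_1+O(\nu)>-a_1$.

Between the two knots of the $n$-th pair,
\[
H^z=t_{n+1}-K_{i(n)}P+O(\nu)=t_n-(K_{i(n)}-1)P+O(\nu),
\]
and just before them $H^z$ is smaller still. Since $K_1,K_2>1$, Definition~\ref{def:reg} holds for small $\nu$, uniformly in $A$.

The equation $\Lambda x=y$ is the linear part of \eqref{eq:B} and \eqref{eq:compl}, with a shift of $y$ added to the right side of \eqref{eq:B}. It reduces to inverting the same restricted convolution. So it has a unique bounded solution, with a bound independent of $A$. Periodicity again follows from uniqueness.
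\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Apply Theorem~\ref{thm:persist} to the singular solutions of Lemma~\ref{lem:horseshoe}, normalised by $t_0=0$. Its constants do not depend on $A$, so we obtain $u_A$ and \eqref{eq:code} for all small $\epsilon$. The $u_A$ are uniformly bounded and, for fixed $\epsilon$, uniformly Lipschitz. The closure of their translates is therefore compact and consists of entire solutions.

The function $t-u_A$ increases by at least $\rho$ on each interval $[t_n-C\sqrt\epsilon,t_n+C\sqrt\epsilon]$, and by $O(\sqrt\epsilon)$ between consecutive such intervals. Suppose that two of our solutions differ by less than $\rho/4$ on some time interval. Then their drop times in that interval, away from its ends, correspond in order to within $2C\sqrt\epsilon$. For small $\epsilon$, \eqref{eq:code} shows that the two sets $A$ agree at the corresponding indices.

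It follows that periodic sets $A$ that are not translates of one another give different periodic orbits. Also, consecutive drop times are at most $3B$ apart. So the $2^k$ subsets of $\{R,2R,\dots,kR\}$ give solutions that are pairwise $\rho/4$-separated on a time interval of length $3BRk+O(1)$. The topological entropy is therefore at least $(\ln2)/(3BR)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have reduced the sawtooth dynamics of \eqref{eq:dde}, for any number of delays, to the piecewise affine recurrence \eqref{eq:rec}. Regular orbits of the recurrence persist under a linear condition (Theorem~\ref{thm:persist}), and for negative feedback their multipliers give a sufficient condition for stability (Theorem~\ref{thm:floquet}). With two delays this yields arbitrarily many coexisting stable oscillations, and chaos (Theorem~\ref{thm:chaos}).

Like the Lyapunov-Razumikhin method of \cite{HM}, our argument solves an ODE for every source term in a class. The classes there are defined by bounds on derivatives, which deteriorate as $\epsilon\to0$. The classes $\cS(z)$ instead prescribe where the fronts lie, and the resulting estimates improve in this limit.

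Several questions remain open. We have not proved that the solution in Theorem~\ref{thm:persist} is unique, nor that the chaotic sets attract an open set of initial functions. Singular solutions at which two knots coincide are not covered. We also do not know whether two negative feedback terms can produce chaos when $0<K_2<1$, which is the range studied numerically in \cite{HDMU,HBCHS,CHK}. By Theorem~\ref{thm:persist}, it would suffice to find a horseshoe of uniformly regular and hyperbolic orbits of \eqref{eq:rec} in that range.

\end{document}
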